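\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\Kiss}{Kiss}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Gal}{Gal}

\begin{document}
\title{On the number of shortest cycles in regular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct cubic graphs on $n$ vertices with at least $n^{3/2-o(1)}$ cycles of minimal length, and $9$-regular graphs with at least $n^{8/5-o(1)}$ such cycles. The best earlier exponent was $4/3$, due to Fortier Bourque and Petri. We exceed $4/3$ in every degree other than $5$.

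The graphs come from congruence subgroups of unitary groups of division algebras. The cycles are counted one characteristic polynomial at a time, using the absence of endoscopy for these groups.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

How many cycles of minimal length can a large graph of fixed degree have? We begin with what is known about this question.

Let $X$ be a finite connected simple graph, regular of degree $d\ge3$. Write $n(X)$ for its number of vertices and $g(X)$ for its girth. By analogy with lattices, the number of cycles of length $g(X)$ is called the kissing number $\Kiss(X)$. Its maximal rate of growth is measured by
\[
\kappa(d)=\limsup_{n(X)\to\infty}\frac{\log\Kiss(X)}{\log n(X)},
\]
where $X$ runs through all such graphs of degree $d$.

A path of length less than $g(X)/2$ is determined by its endpoints. Hence a shortest cycle is determined by two opposite pieces of bounded length, and $\kappa(d)\le2$. Precise forms of this bound are due to Teo and Koh \cite{TK} and to Fortier Bourque and Petri \cite{FBP}.

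In the other direction, Fortier Bourque and Petri obtained the exponent $4/3$ for a subsequence of the Ramanujan graphs of Lubotzky, Phillips and Sarnak \cite{LPS}. The same exponent had been found for systoles of arithmetic hyperbolic surfaces by Schmutz Schaller \cite{Sch}. To our knowledge, it was not known whether $\kappa(d)>4/3$ for any $d$. Our main result answers this.

\begin{thm}\label{t:main}
Let $p$ be a prime, and let $(\Delta,c)$ be either $(p,3/2)$ or $(p^3,8/5)$. There is a sequence of connected bipartite $(\Delta+1)$-regular graphs $X$, with girth $g$ tending to infinity, such that
\[
n(X)=O(\Delta^{g/c}),\qquad \Kiss(X)\ge n(X)\,\Delta^{(1-1/c-o(1))g}.
\]
In particular $\Kiss(X)\ge n(X)^{c-o(1)}$, so that
\[
\kappa(p+1)\ge\frac32,\qquad \kappa(p^3+1)\ge\frac85 .
\]
\end{thm}

The prime $p=2$ is allowed, and gives the degrees $3$ and $9$. Splitting vertices at random gives the remaining degrees.

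\begin{cor}\label{c:all}
We have $\kappa(d)>4/3$ for every $d\ge3$ with $d\ne5$. Moreover, $\liminf_{d\to\infty}\kappa(d)\ge8/5$.
\end{cor}

We do not determine $\kappa(d)$ for any $d$. In particular, whether the upper bound $2$ is sharp remains open.

Here is an outline of the argument. Let $G$ be the unitary group of a division algebra of degree $N\in\{3,4\}$ over an imaginary quadratic field. We choose it to be compact at infinity and to have a regular tree as its building at $p$. For $N=3$ and inert $p$, where the tree is only biregular, such groups were used by Ballantine and Ciubotaru \cite{BC} to construct Ramanujan bigraphs. Our graphs are quotients of the tree by principal congruence subgroups of level $m$, and they have $O(m^{N^2-1})$ vertices.

If $\gamma\ne1$ is congruent to $1$ modulo $m$, then $\Nrd(1-\gamma)$ is nonzero, divisible by $m^N$, and bounded at infinity. It therefore has a large denominator at $p$, and $\gamma$ moves every vertex far. This plays the role of the trace congruence in \cite{LPS}. Large girth alone says nothing about the kissing number, however, since a graph can have a single shortest cycle. We have to show that the bound is attained exactly, and by very many conjugacy classes.

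We do this in two steps. First, for suitable $m$ we write down about $m^{(N-1)(N-2)/2}$ polynomials, each of which is everywhere locally the characteristic polynomial of an element attaining the bound. Second, we show that each of them accounts for at least $m^{N(N-1)/2-o(1)}$ cycles per vertex. The idea of getting such multiplicities from class numbers goes back to \cite{Sch}. Here we also need to pass from prescribed local conjugacy classes to a rational one. Kottwitz's observation \cite{Kot92} that these groups have no endoscopy removes the obstruction to doing so. The two exponents add up to $(N-1)^2$, and
\[
1+\frac{(N-1)^2}{N^2-1}=\frac{2N}{N+1}=c .
\]

The paper is organized as follows. Section \ref{s:groups} introduces the groups and Section \ref{s:poly} the polynomials. In Section \ref{s:girth} we define the graphs and bound their girth from below. Section \ref{s:classes} counts the conjugacy classes with a given characteristic polynomial. The theorem and the corollary are proved in Sections \ref{s:proof} and \ref{s:degrees}.

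\section{Unitary groups and their trees}\label{s:groups}

Fix a prime $p$. We treat two cases side by side.
\begin{itemize}
\item $N=3$. Here $\varpi=\sqrt{-p}$, $E=\Q(\varpi)$ and $\Delta=p$.
\item $N=4$. Here $E$ is an imaginary quadratic field in which $p$ is inert, $\varpi=p$ and $\Delta=p^3$.
\end{itemize}
We regard $E$ as a subfield of $\C$ and write $|\cdot|$ for the complex absolute value. In both cases $E_p=E\otimes\Q_p$ is a field with uniformizer $\varpi$. We normalize its valuation by $\ord\varpi=1$. The extension of the usual $p$-adic absolute value satisfies $|\varpi|_p=|\varpi|^{-1}$.

Fix a prime $\ell>3$ that splits in $E$, and a prime $\mathfrak l$ of $E$ above it. Let $\Sigma$ be the set of primes other than $p$ that ramify in $E$. A prime outside $\Sigma\cup\{p,\ell\}$ will be called \emph{good}.

Let $G^*$ be the quasisplit unitary group in $N$ variables for $E/\Q$. We fix an inner form $G$ of $G^*$ with the following properties.
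\begin{enumerate}
\item $G(\R)$ is compact.
\item $G(\Q_p)$ is the unitary group of a hermitian space of Witt index one.
\item $G(\Q_\ell)=D_{\mathfrak l}^\times$, where $D_{\mathfrak l}$ is the division algebra of invariant $1/N$ over $E_{\mathfrak l}=\Q_\ell$.
\item $G$ is quasisplit at all other primes.
\end{enumerate}
Such a form exists by \cite[\S2]{Clo}. For odd $N$ there is no obstruction. For even $N$ the only obstruction is a sum of local invariants in $\Z/2\Z$. When $N=4$ these are $0$ at infinity and $1$ at each of $p$ and $\ell$, so the sum vanishes.

The group $G$ is the unitary group of an involution of the second kind on a central simple $E$-algebra $D$ of degree $N$. By (3), $D$ is a division algebra. Characteristic polynomials and determinants of elements of $G$ are always the reduced ones.

Let $\cT$ be the Bruhat--Tits tree of $G(\Q_p)$. It is regular of degree $\Delta+1$, by the tables in \cite[\S4]{Tits}. For $N=3$ the group is a ramified unitary group, and both types of vertices have degree $p+1$, also when $p=2$. For $N=4$ both types of vertices have reductive quotient $U_3\times U_1$ over $\F_p$, which has $p^3+1$ Borel subgroups.

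\begin{lem}\label{l:length}
The group $G(\Q_p)$ preserves the types of the vertices of $\cT$. Every $\gamma\in G(\Q_p)$ has an even translation length $2j\ge0$, and its eigenvalues have valuations $-j,0,\dots,0,j$.
\end{lem}

\begin{proof}
Write the hermitian space as the orthogonal sum of a hyperbolic plane and an anisotropic space $V_0$ of dimension $N-2$. Consider the Levi subgroup
\[
Z=\{\mathrm{diag}(\lambda,u,\bar\lambda^{-1}) : \lambda\in E_p^\times,\ u\in U(V_0)\}.
\]
It acts on an apartment by translations, and the compact group $U(V_0)$ acts trivially there. The derived group $G^{\mathrm{der}}$ is simply connected, so it preserves types. Since $G(\Q_p)=G^{\mathrm{der}}(\Q_p)U(V_0)$, the first assertion follows.

The affine Weyl group of $G^{\mathrm{der}}$ is generated by the reflections in two adjacent vertices, and every $\lambda$ occurs in $Z\cap G^{\mathrm{der}}(\Q_p)$. Hence the displayed element translates by $2|\ord\lambda|$ edges.

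An element that fixes a vertex lies in a compact group, so its eigenvalues are units. Any other element fixes the two ends of its axis. These ends correspond to two isotropic lines, so the element is conjugate into $Z$.
\end{proof}

From now on, implied constants may depend on the data fixed in this section and the next, and on $\varepsilon$ where it appears. They do not depend on the parameters $k$ and $m$ below.

\section{Characteristic polynomials}\label{s:poly}

Let $\cP$ be the affine space over $\Q$ whose rational points are the monic $f\in E[x]$ of degree $N$ with
\[
f(0)=(-1)^N,\qquad x^N\bar f(1/x)=(-1)^Nf(x).
\]
The characteristic polynomial is a morphism $G^{\mathrm{der}}\to\cP$, smooth at regular semisimple elements. Near such an element it is therefore open on points over any completion of $\Q$. Over a field where the group is quasisplit, every separable point of $\cP$ is the characteristic polynomial of a rational element \cite[Theorem 4.1]{Kot82}.

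Write $y=f(1)$, and let $t$ be the sum of the roots of $f$. For $N=3$ we have $y=\bar t-t$ and
\begin{equation}\label{e:three}
\begin{aligned}
f(x)&=x^3-tx^2+\bar tx-1,\\
f(1+z)&=z^3+(3-t)z^2+(3-t+y)z+y.
\end{aligned}
\end{equation}
For $N=4$ the coordinates $t\in E$ and $y\in\Q$ are independent, and
\begin{equation}\label{e:four}
\begin{aligned}
f(x)&=x^4-tx^3+(y-2+t+\bar t)x^2-\bar tx+1,\\
f(1+z)&=z^4+(4-t)z^3+\bigl(y+(4-t)+(\bar t-t)\bigr)z^2+(2y+\bar t-t)z+y.
\end{aligned}
\end{equation}

\subsection{A family of polynomials}
For $N=3$, put $\alpha=(1+\varpi)/2$ if $p\equiv3\bmod4$ and $\alpha=1$ otherwise. Let $\tau=\alpha+\bar\alpha\in\{1,2\}$. Then $\ord\alpha=0$, and
\begin{equation}\label{e:tau}
\{w-\bar w : w\in\cO_E\}=\tau\varpi\Z .
\end{equation}
For $N=4$, write $\cO_E=\Z[\omega]$.

Let $k$ and $m$ be positive integers with $k\equiv1\bmod4$ and $m$ prime to $2p\ell$. In both cases $\varpi^{k-1}=|\varpi|^{k-1}$ is a positive integer. For $a,b\in\Z$, with $b=0$ if $N=3$, define $f_{k,m,a,b}\in\cP(\Q)$ by
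\begin{align*}
t&=3+\ell\varpi^{-k}(m^3\alpha+m^2a\varpi) &&(N=3),\\
t&=4+\ell p^{-k}(m^2a+m^3b\omega),\quad y=\ell m^4p^{-k} &&(N=4).
\end{align*}
Put $f_0=f_{1,1,0,0}$ and $y_0=f_0(1)$. Thus $y_0=-\ell\tau/\varpi$ if $N=3$, and $y_0=\ell/p$ if $N=4$.

\begin{lem}\label{l:family}
Let $f=f_{k,m,a,b}$ and $\varphi(z)=m^{-N}f(1+mz)$. Then $f$ and $\varphi$ are monic with coefficients in $\cO_E[1/p]$, and
\[
f(1)=y_0\,m^N|\varpi|^{1-k}.
\]
The polynomial $f(1+z)$ is Eisenstein at both primes above $\ell$. In particular, $f$ is irreducible over $E$.
\end{lem}

\begin{proof}
The formula for $f(1)$ is immediate. In $\cO_E[1/p]$, the element $N-t$ is divisible by $\ell m^2$, the element $\bar t-t$ by $\ell m^3$, and $y$ by $\ell m^N$. Also $y/\ell$ is a unit at $\ell$. The assertions now follow from \eqref{e:three} and \eqref{e:four}.
\end{proof}

\subsection{Local choices}
We make three choices, once and for all.

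\emph{At $v\in\Sigma$.} Choose an element of $G(\Q_v)$ with characteristic polynomial $f_0$. It is regular semisimple and its eigenvalues are units, so it lies in a compact open subgroup $K_v$. Let $Q$ be a sufficiently high power of $\prod_{v\in\Sigma}v$. Then every $f\in\cP(\Q)$ congruent to $f_0$ modulo $Q\cO_E[1/p]$ is, for each $v\in\Sigma$, the characteristic polynomial of an element of $K_v$, and satisfies $|\disc f|_v=|\disc f_0|_v$.

\emph{At infinity.} Put $A=\max_{u\in SU(N)}|\det(1-u)|$. Choose a regular element $u_0\in SU(N)$ such that $\det(1-u_0)$ is a positive multiple of $y_0$ and has absolute value greater than $A/2$. For $N=3$ this is possible because $\det(1-u)$ is purely imaginary and changes sign when $u$ is inverted. For $N=4$ take $u_0$ close to $-1$. Let $\Omega\subset\cP(\R)$ be a compact neighborhood of the characteristic polynomial of $u_0$ that consists of characteristic polynomials of regular elements of $SU(N)$.

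\emph{At $p$, when $N=4$.} Choose distinct elements $\nu_1,\nu_2\ne1$ of norm one in $\cO_E/p=\F_{p^2}$. By Hilbert's Theorem 90 there is $t_0\ne0$ with $\bar t_0/t_0=\nu_1\nu_2$. The polynomial $t_0(x-\nu_1)(x-\nu_2)$ has constant term $\bar t_0$, middle coefficient in $\F_p$, and value at $1$ in $\F_p^\times$. After multiplying $t_0$ by an element of $\F_p^\times$, this value is $-\ell$. Then
\begin{equation}\label{e:modp}
t_0x^2-(\ell+t_0+\bar t_0)x+\bar t_0=t_0(x-\nu_1)(x-\nu_2).
\end{equation}

\subsection{The set $\cF_k$}
For the rest of the paper, $k$ tends to infinity through integers with $k\equiv1\bmod4$ and $\varpi^{k-1}\equiv1\bmod Q$. For each $k$ choose a positive integer $m\equiv1\bmod 2p\ell Q$ in such a way that
\begin{equation}\label{e:limit}
y_k:=y_0\,m^N|\varpi|^{1-k}\longrightarrow\det(1-u_0).
\end{equation}
In particular $|\varpi|^k\asymp m^N$, and all prime factors of $m$ are good.

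Let $\cF_k$ be the set of those $f_{k,m,a,b}$ that lie in $\Omega$ and satisfy $a\equiv b\equiv0\bmod Q$. If $N=4$ we also require $\ell(a+b\omega)\equiv t_0\bmod p$. Every member of $\cF_k$ is congruent to $f_0$ modulo $Q$.

\begin{prop}\label{p:poly}
For large $k$ we have $|\cF_k|\gg m^{(N-1)(N-2)/2}$. Every $f\in\cF_k$ has the following properties.
\begin{enumerate}
\item It splits over $E_p$, with roots $\lambda,\mu_1,\dots,\mu_{N-2},\bar\lambda^{-1}$. Here $\ord\lambda=-k$, and the $\mu_i$ have norm one and are distinct modulo $\varpi$.
\item Let $\varphi(z)=m^{-N}f(1+mz)$. The part of $N_{E/\Q}(\disc\varphi)$ supported on the good primes is $\gg m^{2N(N-1)}$.
\end{enumerate}
\end{prop}

\begin{proof}
For $N=3$, use $y$ and $\mathrm{Re}\,t$ as coordinates on $\cP(\R)$. As $a$ varies, $y=y_k$ is fixed, and $\mathrm{Re}\,t$ runs through a progression with step $\asymp m^{-1}$. For $N=4$, use $y$ and $t$. Again $y=y_k$, and $t$ runs through a translate of a lattice $r_1\Z+r_2\omega\Z$ with $r_1\asymp m^{-2}$ and $r_2\asymp m^{-1}$. By \eqref{e:limit}, the set $\Omega$ contains $\gg m$ of these polynomials in the first case and $\gg m^3$ in the second.

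For (1), note that $\ord t=-k$ and that all coefficients of $f$ have valuation at least $-k$. The Newton polygon gives one root of valuation $-k$ and one of valuation $k$, both in $E_p$, and $N-2$ unit roots. If $N=3$, the unit root lies in $E_p$ as well. If $N=4$, then $p^kf$ reduces modulo $p$ to $-x$ times the polynomial \eqref{e:modp}, and Hensel's lemma lifts $\nu_1,\nu_2$ to roots in $E_p$. The map $r\mapsto\bar r^{-1}$ permutes the roots. Considering valuations and residues, we see that it exchanges the two nonunit roots and fixes the others.

For (2), put $r=N_{E/\Q}(\disc f)$. Since $f\in\Omega$, we have $r\asymp1$. The numbers $|r|_v$ for $v\in\Sigma$ do not depend on $f$, by the choice of $Q$. The same holds at $\ell$, since $f(1+z)$ is Eisenstein and $\ell\nmid N$. By (1), $|r|_p=|\varpi|^{4k(N-1)}$. The good part of $r$ is therefore
\[
r\prod_{v\in\Sigma\cup\{p,\ell\}}|r|_v\asymp m^{4N(N-1)}.
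\]
Now use $\disc\varphi=m^{-N(N-1)}\disc f$.
\end{proof}

\section{The graphs}\label{s:girth}

At a good prime $v$, identify $G(\Q_v)$ with the unitary group of a hermitian space over $E\otimes\Q_v$ containing a selfdual lattice $\Lambda_v$. Let $K_v$ be the stabilizer of $\Lambda_v$. We make these choices so that, for almost all $v$, they come from a fixed integral model of $G$. Let $K_\ell$ be the group of elements of $D_{\mathfrak l}$ congruent to $1$ modulo the maximal ideal of the maximal order. The groups $K_v$ for $v\in\Sigma$ were chosen above.

Put $K=\prod_{v\ne p}K_v\subset G(\A_f^p)$. Let $K(m)\subset K$ be the normal subgroup acting trivially on $\Lambda_v/m\Lambda_v$ for all $v\mid m$. Choose representatives $x_1,\dots,x_h$ for the finite set $G(\Q)\backslash G(\A_f^p)/K$, and define
\[
\Gamma_i=G(\Q)\cap x_iKx_i^{-1},\qquad
\Gamma_i(m)=G(\Q)\cap x_iK(m)x_i^{-1},\qquad
X_i(m)=\Gamma_i(m)\backslash\cT .
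\]
Since $G(\R)$ is compact, each $\Gamma_i$ is a cocompact lattice in $G(\Q_p)$.

\begin{prop}\label{p:girth}
For large $k$, every nontrivial element of $\Gamma_i(m)$ has translation length at least $2k$. Hence $X_i(m)$ is a connected bipartite $(\Delta+1)$-regular graph of girth at least $2k$. Moreover,
\[
n(X_i(m))\ll[\Gamma_i:\Gamma_i(m)]\ll m^{N^2-1}.
\]
\end{prop}

\begin{proof}
The determinant of an element of $\Gamma_i$ is a unit away from $p$ and has norm one. As $E$ has only one place above $p$, it is a root of unity. The elements of determinant one map, modulo $\Gamma_i(m)$, injectively to the product of the groups $SU(\Lambda_v/m\Lambda_v)$ for $v\mid m$. This product has order at most $m^{N^2-1}$. Since $\Gamma_i\backslash\cT$ is finite, the last assertion follows.

Let $1\ne\gamma\in\Gamma_i(m)$. Its determinant is a root of unity in $E$ congruent to $1$ modulo $m$, so it equals $1$ for large $m$. Thus the characteristic polynomial of $\gamma$ lies in $\cP(\Q)$. Let $t$ and $y$ be its coordinates, which lie in $\cO_E[1/p]$.

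Since $D$ is a division algebra, $y=\Nrd(1-\gamma)$ is not zero. It is divisible by $m^N$, and by $\mathfrak l$ because of the choice of $K_\ell$. As $\bar y=\pm y$, it is divisible by $\ell m^N$.

Suppose that $\gamma$ has translation length less than $2k$. By Lemma \ref{l:length}, both $t$ and $y$ have valuation at least $1-k$. If $N=4$, then $y$ is rational, so
\[
y\in\ell m^4p^{1-k}\Z .
\]
If $N=3$, then $t\in\varpi^{1-k}\cO_E$, and \eqref{e:tau} gives $y=\bar t-t\in\tau\varpi^{2-k}\Z$. As $\tau\varpi$ is prime to $\ell m$, we get
\[
y\in\ell m^3\tau\varpi^{2-k}\Z .
\]
In both cases $|y|\ge p|y_k|$. By \eqref{e:limit} this exceeds $A$ for large $k$. That is impossible, since $\gamma\in G^{\mathrm{der}}(\R)=SU(N)$.
\end{proof}

\section{Conjugacy classes}\label{s:classes}

The goal of this section is the following estimate.

\begin{prop}\label{p:classes}
Let $\varepsilon>0$ and $f\in\cF_k$. Let $c_i(f)$ be the number of $\Gamma_i$-conjugacy classes of elements of $\Gamma_i(m)$ with characteristic polynomial $f$. Then, uniformly in $f$,
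\[
\sum_{i=1}^hc_i(f)\gg m^{N(N-1)/2-\varepsilon}.
\]
\end{prop}

Fix $f$, and let $L=E(\xi)$ be the field generated by a root $\xi$. All complex roots of $f$ lie on the unit circle, so $L$ is a CM field of degree $2N$ with $\bar\xi=\xi^{-1}$. Let $L^+$ be its maximal real subfield. Let $T$ be the torus over $\Q$ of elements of $L$ with norm one to $L^+$.

For a prime $v$ write $\cO_v=\cO_L\otimes\Z_v$. For good $v$ put
\[
R_v=(\cO_E\otimes\Z_v)[\eta]\subset\cO_v,\qquad \eta=\frac{\xi-1}{m}.
\]
This is an order by Lemma \ref{l:family}, because $\eta$ has minimal polynomial $\varphi$. It contains $\xi$, and also $\xi^{-1}$ since $f(0)=\pm1$. As $\bar\eta=-\xi^{-1}\eta$, it is stable under conjugation. A superscript $+$ denotes the invariants of conjugation, and a superscript $1$ the elements of norm one. Since $v$ is unramified in $E$, Galois descent gives
\begin{equation}\label{e:descent}
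R_v=\cO_E\otimes R_v^+,\qquad \cO_v=\cO_E\otimes\cO_v^+ .
\end{equation}

\subsection{Local classes}

\begin{lem}\label{l:local}
There is $\gamma_\A=(\gamma_v)\in G(\R)\times G(\Q_p)\times K(m)$ with characteristic polynomial $f$ at every place, such that for each good $v$ the centralizer of $\gamma_v$ in $K_v$ is $R_v^1$.
\end{lem}

\begin{proof}
At infinity and at the primes of $\Sigma$, the element $\gamma_v$ exists by the choices of $\Omega$ and $Q$. At $p$, choose an orthogonal basis of $V_0$ and take $\mathrm{diag}(\lambda,\mu_1,\dots,\mu_{N-2},\bar\lambda^{-1})$, with the notation of Proposition \ref{p:poly}. At $\ell$, the algebra $L\otimes_EE_{\mathfrak l}$ is a field of degree $N$ with uniformizer $\xi-1$. It embeds in $D_{\mathfrak l}$, and the image of $\xi$ lies in $K_\ell$.

Let $v$ be good. The dual of $R_v$ under $\Tr_{L/E}$ is $\varphi'(\eta)^{-1}R_v$. It is free of rank one and stable under conjugation. By descent, its invariants form an invertible module over the semilocal ring $R_v^+$. It therefore has a generator $\beta$ with $\bar\beta=\beta$. The formula
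\[
\langle w,w'\rangle=\Tr_{L/E}(\beta w\bar w')
\]
defines a perfect hermitian form on $R_v$.

Over $\cO_E\otimes\Z_v$, perfect hermitian lattices of a given rank are all isometric. This is clear for split $v$, and for inert $v$ it is in \cite[\S7]{Jac}. So we may identify $R_v$ with $\Lambda_v$. Let $\gamma_v$ be multiplication by $\xi=1+m\eta$. It is an isometry and is trivial modulo $m$. An isometry of $R_v$ commuting with it is multiplication by an element of $L\otimes\Q_v$ that has norm one and preserves $R_v$, that is, by an element of $R_v^1$.
\end{proof}

\subsection{A rational class}
We use the following case of \cite[Theorem 6.6]{Kot86}, which applies because $G^{\mathrm{der}}$ is simply connected. Let $\gamma_0\in G^*(\Q)$ be semisimple with centralizer $I_0$, and let $\gamma_\A\in G(\A)$ be conjugate to $\gamma_0$ over $\A\otimes\bar\Q$. Then $\gamma_\A$ is $G(\A)$-conjugate to an element of $G(\Q)$ if and only if a certain character of a finite group $\mathfrak K(I_0/\Q)$ is trivial. This group consists of the elements of
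\[
\pi_0\bigl((Z(\hat I_0)/Z(\hat G))^{\Gal(\bar\Q/\Q)}\bigr)
\]
whose image in $H^1(\Q,Z(\hat G))$ is locally trivial. The proof of the next lemma is the argument of \cite{Kot92} in our setting.

\begin{lem}\label{l:global}
There are $\gamma\in G(\Q)$ and $x\in G(\A)$ with $x^{-1}\gamma x=\gamma_\A$.
\end{lem}

\begin{proof}
Choose $\gamma_0\in G^*(\Q)$ with characteristic polynomial $f$. Its centralizer is $T$. At each place, $\gamma_0$ and $\gamma_v$ are conjugate over the algebraic closure. At almost all places both are integral with separable reduced polynomial, and then they are conjugate by an integral element. So it suffices to prove that $\mathfrak K(T/\Q)$ is trivial.

We have $\hat T=(\C^\times)^N$, and $Z(\hat G)$ is the diagonal. The group $\Gal(\bar\Q/E)$ acts by permuting the factors, and it does so transitively because $L$ is a field. Let $s\in\hat T$ represent an element of $\mathfrak K(T/\Q)$. The cocycle $\sigma\mapsto\sigma(s)s^{-1}$ restricts to a homomorphism $\Gal(\bar\Q/E)\to Z(\hat G)$. This homomorphism is locally trivial, hence trivial by Chebotarev's theorem. By transitivity, $s$ lies in $Z(\hat G)$.
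\end{proof}

\subsection{Class numbers}
Put $U_v=R_v^1$ for good $v$ and $U_v=\cO_v^1$ for the other primes. Let $U=\prod_vU_v$, a compact open subgroup of $T(\A_f)$.

\begin{lem}\label{l:class}
We have $|T(\Q)\backslash T(\A_f)/U|\gg m^{N(N-1)/2-\varepsilon}$.
\end{lem}

\begin{proof}
We first bound $h_T=|T(\Q)\backslash T(\A_f)/\prod_v\cO_v^1|$. This class group maps to the ideal class group of $L$, and its image contains the classes of all $\mathfrak a\bar{\mathfrak a}^{-1}$. Hence $h_T$ is at least $h_L$ divided by the number of ideal classes fixed by conjugation. The number of places ramified in $L/L^+$ is bounded, because $L=EL^+$. By the ambiguous class number formula, the number of fixed classes is therefore $O(h_{L^+})$. So $h_T\gg h_L/h_{L^+}$.

Write $d_F$ for the absolute value of the discriminant of a number field $F$. For fields of fixed degree, the Brauer--Siegel theorem \cite[Chapter XVI]{Lang} gives
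\[
d_F^{1/2-\varepsilon}\ll h_F\,\mathrm{Reg}_F\ll d_F^{1/2+\varepsilon}.
\]
The regulators of $L$ and $L^+$ differ by a bounded factor, and $d_L\ge d_{L^+}^2$. Renaming $\varepsilon$, we obtain
\begin{equation}\label{e:hT}
h_T\gg d_L^{1/4-\varepsilon}.
\end{equation}

Next let $v$ be good, and put $I_v=[\cO_v^+:R_v^+]$. By \eqref{e:descent} we have $[\cO_v:R_v]=I_v^2$. The extensions $R_v/R_v^+$ and $\cO_v/\cO_v^+$ are \'etale, so the norm is surjective on units for both. Thus
\[
[\cO_v^1:R_v^1]=\frac{[\cO_v^\times:R_v^\times]}{[(\cO_v^+)^\times:(R_v^+)^\times]} .
\]
In a commutative $\Z_v$-order of rank $r$, the units have density between $2^{-r}$ and $1$. The numerator is therefore at least $2^{-2N}I_v^2$, and the denominator is at most $2^NI_v$. So $[\cO_v^1:R_v^1]\ge8^{-N}I_v$. Put $I=\prod_vI_v$. Multiplying over the primes dividing $I$ gives
\begin{equation}\label{e:index}
\prod_v[\cO_v^1:U_v]\gg I^{1-\varepsilon}.
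\end{equation}

The group $T(\Q)\cap\prod_v\cO_v^1$ consists of the roots of unity of $L$, and has bounded order. By \eqref{e:hT} and \eqref{e:index}, the class number in the lemma is thus $\gg(d_LI^4)^{1/4-\varepsilon}$. At a good prime $v$, the discriminant of $R_v$ over $\Z_v$ is generated by $N_{E/\Q}(\disc\varphi)$, and also by $d_LI_v^4$. Proposition \ref{p:poly}(2) now gives $d_LI^4\gg m^{2N(N-1)}$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:classes}]
The sum $\sum_ic_i(f)$ is the number of $G(\Q)$-orbits of pairs
\[
(\gamma',x'K)\in G(\Q)\times G(\A_f^p)/K
\]
such that $\gamma'$ has characteristic polynomial $f$ and $x'^{-1}\gamma'x'\in K(m)$.

Take $\gamma$ and $x$ from Lemma \ref{l:global}, and identify the centralizer of $\gamma$ with $T$ by sending $\gamma$ to $\xi$. Let $x^p$ be the component of $x$ in $G(\A_f^p)$. For every $s\in T(\A_f^p)$, the pair $(\gamma,sx^pK)$ is of the above kind. Two of these pairs are in the same $G(\Q)$-orbit only if they are in the same $T(\Q)$-orbit. The stabilizer of $x^pK$ in $T(\A_f^p)$ is contained in $U^p=\prod_{v\ne p}U_v$. At good primes this is Lemma \ref{l:local}, and at the others $U_v$ is the maximal compact subgroup. Hence
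\[
\sum_ic_i(f)\ge|T(\Q)\backslash T(\A_f^p)/U^p| .
\]

The group on the right is the quotient of $T(\Q)\backslash T(\A_f)/U$ by the image of $T(\Q_p)/U_p$. By Proposition \ref{p:poly}(1), we have $T(\Q_p)=E_p^\times\times(E_p^1)^{N-2}$. So $T(\Q_p)/U_p\cong\Z$, and $\xi$ maps to $\pm k$. Since $\xi$ is rational and lies in $U_v$ for all $v\ne p$, the image of this copy of $\Z$ has order at most $k$. As $k\ll\log m$, Lemma \ref{l:class} finishes the proof.
\end{proof}

\section{Counting cycles: Proof of Theorem \ref{t:main}}\label{s:proof}

Sum the estimate of Proposition \ref{p:classes} over $f\in\cF_k$, and use the lower bound for $|\cF_k|$ in Proposition \ref{p:poly}. Since $h$ does not depend on $k$, there is an index $i$ with
\begin{equation}\label{e:total}
\sum_{f\in\cF_k}c_i(f)\gg m^{(N-1)(N-2)/2+N(N-1)/2-\varepsilon}=m^{(N-1)^2-\varepsilon}.
\end{equation}
Choose $i$ to maximize the left side, and let $X=X_i(m)$. The elements counted in \eqref{e:total} have translation length $2k$, by Lemma \ref{l:length} and Proposition \ref{p:poly}(1). So Proposition \ref{p:girth} shows that $X$ has girth exactly $g=2k$.

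Let $\gamma$ be one of these elements, and let $C$ be its centralizer in $\Gamma_i$. The group $C$ acts on the axis of $\gamma$ by translations. The kernel of this action is a finite subgroup of $E(\gamma)^\times$, so it has bounded order. Hence $[C:\langle\gamma\rangle]\ll k$. Since $\gamma\in\Gamma_i(m)$, the $\Gamma_i$-conjugacy class of $\gamma$ breaks up into
\[
[\Gamma_i:\Gamma_i(m)C]\ge\frac{[\Gamma_i:\Gamma_i(m)]}{[C:\langle\gamma\rangle]}\gg\frac{n(X)}{k}
\]
conjugacy classes of $\Gamma_i(m)$.

The group $\Gamma_i(m)$ is the fundamental group of $X$. Its conjugacy classes of translation length $g$ correspond to the cyclically reduced closed walks of length $g$, up to rotation. As $g$ is the girth, these are the oriented shortest cycles. We conclude that
\[
\Kiss(X)\ge n(X)\,m^{(N-1)^2-o(1)},\qquad n(X)\ll m^{N^2-1}.
\]
In both cases $\Delta=|\varpi|^{N-1}$, so $\Delta^g\asymp m^{2N(N-1)}$. With $c=2N/(N+1)$ this gives
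\[
m^{N^2-1}\asymp\Delta^{g/c},\qquad m^{(N-1)^2}\asymp\Delta^{(1-1/c)g}.
\]
This proves Theorem \ref{t:main}.\qed

\section{Other degrees: Proof of Corollary \ref{c:all}}\label{s:degrees}

\begin{lem}\label{l:split}
Let $X$ be a $(\Delta+1)$-regular graph of girth $g$, and let $3\le d\le\Delta+1$. There is a $d$-regular graph, possibly disconnected, with $(\Delta+1)n(X)$ vertices and girth at least $g$, that has at least $\Kiss(X)((d-1)/\Delta)^g$ cycles of length $g$.
\end{lem}

\begin{proof}
Replace each edge of $X$ by $d$ copies. Do the following independently at each vertex. Order the original incident edges at random as $e_0,\dots,e_\Delta$, and label the copies of each of them at random by $0,\dots,d-1$. Put the copy of $e_r$ with label $j$ in position $j(\Delta+1)+r$ of a list. Cut the list into $\Delta+1$ consecutive blocks of length $d$, and make each block a new vertex.

The new graph is $d$-regular. No block contains two copies of the same edge, so the map to $X$ is locally injective. Hence the new graph is simple and has girth at least $g$.

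At a given vertex, each copy shares its block with $d-1$ of the $d\Delta$ copies of the other edges. By symmetry, two given copies of distinct edges share a block with probability $(d-1)/(d\Delta)$. For a cycle of length $g$ in $X$ there are $d^g$ ways to choose copies of its edges. Its expected number of lifts is therefore $((d-1)/\Delta)^g$. Some outcome achieves at least the expected total.
\end{proof}

Apply the lemma to the graphs of Theorem \ref{t:main}, and suppose that
\[
\theta=c\,\frac{\log(d-1)}{\log\Delta}>1 .
\]
Some connected component of the new graph has at least $\Delta^{(\theta-1-o(1))g/c}$ cycles of length $g$ per vertex. This component has girth $g$, and its number of vertices is at least $g$ and $O(\Delta^{g/c})$. Hence
\begin{equation}\label{e:theta}
\kappa(d)\ge c\,\frac{\log(d-1)}{\log\Delta}.
\end{equation}

By Bertrand's postulate there is a prime $p$ with $d-1\le p^3=O(d)$. Taking $\Delta=p^3$ in \eqref{e:theta} gives $\liminf\kappa(d)\ge8/5$.

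Taking $\Delta=p$ gives $\kappa(d)>4/3$ whenever the interval $[d-1,(d-1)^{9/8})$ contains a prime. For $d-1\ge25$, there is a prime between $d-1$ and $\frac65(d-1)$ by \cite{Nag}, which suffices. For $2\le d-1\le24$, direct inspection shows that the only exception is $d-1=4$. This proves Corollary \ref{c:all}.\qed

\end{document}
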